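# Surface groups in the right-angled Artin groups of cycles and in the four-strand braid group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge5$ we determine which closed hyperbolic surface groups embed in the right-angled Artin group of the $n$-cycle. The pentagon group contains all of them except those of Euler characteristic $-1$ and $-3$. The second exception needs exactly six generators, and one six-generator group contains every surface group that embeds in any right-angled Artin group. We also embed every closed hyperbolic surface group in the braid group $B_4$. For the group $\langle x,y,z\mid x^2y^2=z^2\rangle$ this answers a question of Crisp and Wiest.

## 1 Introduction and statement of results

A finite simple graph $\Delta$ defines a right-angled Artin group $A(\Delta)$, with one generator for each vertex and one commutation relation for each edge. The basic examples containing closed hyperbolic surface groups come from the cycles $C_n$ with $n\ge5$. Droms, Servatius and Servatius [7] found an orientable surface group of genus $1+(n-4)2^{n-3}$ in $A(C_n)$.

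Crisp and Wiest [4] proved that a closed hyperbolic surface group embeds in some right-angled Artin group exactly when its Euler characteristic is not $-1$. Their target is $A(C_5)$ for even Euler characteristic, and a group on 9, 10 or 12 generators for odd Euler characteristic. They also placed the genus two group in $A(C_6)$. Later work of Kim [11] and of Crisp, Sageev and Sapir [3] concerns which graphs admit at least one hyperbolic surface subgroup. Here we fix both the surface and the target.

In Section 3 we settle the question for all cycles (Theorem 3). If $S$ is closed and $e=-\chi(S)>0$, then $\pi_1(S)$ embeds in $A(C_n)$ if and only if

$$
e\ \ge\ \begin{cases} n-4 & \text{for } S \text{ orientable},\\ n-3 & \text{for } S\text{ nonorientable and } e \text{ even},\\ n-1 & \text{for } e\text{ odd}.\end{cases}\tag{1}
$$

Consequently, whenever $\Delta$ has an induced cycle of length at least five, $A(\Delta)$ contains all but finitely many closed surface groups.

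In Section 4 we obtain the optimal number of generators in the theorem of Crisp and Wiest (Theorem 6). It is five for every surface with $\chi\le-2$, except that it is six for $\chi=-3$. The group of the triangular prism contains all these surface groups. Unlike the embeddings of [4], ours come from noncompact complexes, and we do not claim that they are quasi-isometric.

Section 5 concerns braid groups. Crisp and Wiest embedded the surface groups with $\chi\le-2$ in pure braid groups $PB_l$ for large $l$. They asked whether the surface group with $\chi=-1$ embeds in any $B_l$. It is known that $B_4$ has hyperbolic surface subgroups [8], and combining [4] with Koberda's theorem [13] gives those of even Euler characteristic. We show that $B_4$ contains every closed hyperbolic surface group, and that $PB_4$ contains all those with $\chi\le-2$ (Theorem 7). Four strands is optimal. We do not address the case $\chi=-1$ for pure braid groups.

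## 2 Background on cubed complexes

Let $\mathcal T_\Delta$ be the standard one-vertex cubed complex for $A(\Delta)$, which has a torus for each clique of $\Delta$. We describe cubical maps to $\mathcal T_\Delta$ by orienting edges and labelling them with generators. The following is a special case of the local isometry criterion [4, Theorem 1].

**Lemma 1.** *Let $X\to\mathcal T_\Delta$ be a cubical map from a connected cubed complex. Suppose that, for each vertex $x$, there is an induced subgraph $U\subset\Delta$ such that the link of $x$ maps isomorphically onto the vertex link of $\mathcal T_U$. Then $\pi_1(X)\to A(\Delta)$ is injective.*

Our building blocks are infinite cyclic covers of the kind studied by Bestvina and Brady [2], with the generators of Dicks and Leary [5]. Let $c_0,\dots,c_k$ be the consecutive vertices of an induced path in $\Delta$, where any of them may be replaced by its inverse. Let $Y=Y(c_0,\dots,c_k)$ be the cover of the complex of this path defined by $c_i\mapsto1\in\mathbb Z$. Its vertex set is $\mathbb Z$, and for each $i$ it contains one line labelled $c_i$, passing through all the vertices. The $c_0$-line and the $c_k$-line are its *first* and *last* lines.

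For $k\ge1$ let $M_k$ be a bigon with $k$ crosscaps. Let $M_0$ be a segment, viewed as a bigon whose sides coincide.

**Lemma 2.** *There is a homotopy equivalence $M_k\to Y$ taking the two sides to the segments $[0,2]$ of the first and last lines.*

*Proof.* Starting from the $c_0$-line, one builds $Y$ by attaching $k$ cylinders, the $i$th along the $c_{i-1}$-line. So $Y$ is homotopy equivalent to a wedge of $k$ circles, and $\pi_1(Y)$ has the basis $x_i=c_{i-1}c_i^{-1}$. Consecutive letters commute, so $x_1^2\cdots x_k^2=c_0^2c_k^{-2}$. The left side is the boundary word of $M_k$, and the right side is the loop formed by the two segments. ∎

We use the gluing lemma freely: replacing the pieces of a cell complex by homotopy equivalent ones, compatibly with the attaching maps, preserves its homotopy type. We also use that roots in $A(\Delta)$ are unique, since this group is bi-orderable [6].

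## 3 Surface groups in the groups of cycles

Throughout this section $S$ is a closed connected surface with $e=-\chi(S)>0$.

**Theorem 3.** *For $n\ge5$, the group $\pi_1(S)$ embeds in $A(C_n)$ if and only if (1) holds.*

*Proof.* Necessity is Proposition 5 below. For sufficiency, recall that $A(C_m)$ embeds in $A(C_n)$ whenever $m=n+k(n-4)$ with $k\ge0$, by Kim and Koberda [12]. Take the largest such $m$ for which (1) holds with $m$ in place of $n$. Then (1) fails for $m+n-4\le 2m-4$. This gives $e<2m-7$ if $e$ is even, and $e<2m-5$ if $e$ is odd. In both cases $e\le2m-7$, so Proposition 4 applies. ∎

**Proposition 4.** *Let $m\ge5$. If $e\le 2m-7$ and (1) holds with $m$ in place of $n$, then $\pi_1(S)$ embeds in $A(C_m)$.*

*Proof.* Put $r=2m-4-e$. Then $r\ge3$ and $r\equiv e \pmod 2$. In the three cases of (1), the difference $m-r$ is at least $0$, $1$ and $3$ respectively.

Let $V=(\mathbb Z/2)^2$. The construction depends on a partition of the vertices of $C_m$ into consecutive paths $I_1,\dots,I_r$, and on nonzero elements $t_1,\dots,t_r\in V$, indexed cyclically. We require

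$$
t_j\ne t_{j+1},\qquad\text{and}\qquad |I_j|\ge2\ \text{ whenever }\ t_{j-1}\ne t_{j+1}.\tag{2}
$$

These data will be chosen at the end. Condition (2) implies $|I_j|\le m-3$: this is clear for $r\ge4$, and for $r=3$ every path has at least two vertices.

Define a square complex $\Sigma$ with vertex set $V$. For each $j$ it has two edges of *index* $j$, joining the pairs $\{v,v+t_j\}$. It also has one square $Q_j$, bounded by the four edges of indices $j$ and $j+1$. Each vertex link is an $r$-cycle, so $\Sigma$ is a closed surface, with $\chi(\Sigma)=4-r$.

Identify $Q_j$ with $[0,2]^2$, with the edges of index $j$ horizontal, and extend it to a plane $\Pi_j$ tiled by unit squares. Orient the edges of $\Pi_j$ in the positive coordinate directions. Label the horizontal ones by the last vertex of $I_j$, and the vertical ones by the first vertex of $I_{j+1}$.

An edge $\epsilon$ of $\Sigma$ of index $j$ receives one orientation from $Q_{j-1}$ and one from $Q_j$. When $t_{j-1}=t_{j+1}$, choose the coordinates so that these agree on both edges of index $j$. The choices for different $j$ are independent.

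Let $Y_\epsilon$ be the complex of Lemma 2 for the path $I_j$, with its last letter inverted if the two orientations of $\epsilon$ disagree. By (2), disagreement occurs only when $|I_j|\ge2$. Glue the first line of $Y_\epsilon$ to the line extending $\epsilon$ in $\Pi_{j-1}$, and its last line to the line extending $\epsilon$ in $\Pi_j$. In both gluings identify $[0,2]$ with $\epsilon$, oriented as in $Q_{j-1}$. The gluings respect labels and produce a square complex $X$ over $\mathcal T_{C_m}$.

The hypothesis of Lemma 1 holds at all three kinds of vertex.

- At a vertex of $V$, take $U=C_m$.
- At any other vertex of $Y_\epsilon$, take $I_j$ together with its two neighbours. This is an induced path because $|I_j|\le m-3$.
- At any remaining vertex of $\Pi_j$, take the edge joining $I_j$ to $I_{j+1}$.

Hence $\pi_1(X)$ embeds in $A(C_m)$.

The complement in $X$ of the $Q_j$ and the $Y_\epsilon$ consists of open quadrants and open half-strips, whose closures deformation retract to their boundaries. By Lemma 2, $X$ is therefore homotopy equivalent to the surface obtained from $\Sigma$ by slitting each edge of index $j$ and inserting $M_{|I_j|-1}$. This adds $2(m-r)$ crosscaps, so the Euler characteristic is $4-r-2(m-r)=-e$.

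**Case $e$ odd.** Write $V=\{0,\alpha,\beta,\gamma\}$ and take $(t_j)=(\alpha,\beta,\dots,\alpha,\beta,\gamma)$. Condition (2) asks only that $I_{r-1}$, $I_r$ and $I_1$ have at least two vertices. This is possible since $m-r\ge3$.

**Case $e$ even, $S$ nonorientable.** Take $(t_j)=(\alpha,\beta,\dots,\alpha,\beta)$ and let $I_2,\dots,I_r$ be single vertices. Since $m-r\ge1$, the resulting surface has crosscaps and so is $S$.

**Case $S$ orientable.** Use the data of the previous case. The cyclic order of the indices gives a local orientation at each vertex of $\Sigma$, and these orientations disagree across every edge. The $1$-skeleton is bipartite, so $\Sigma$ is orientable. If $m=r$ we are done.

Otherwise, the two complexes $Y_\epsilon$ of index $1$ together form a trivial double cover of one complex $Y\simeq M_{m-r}$. Replace them by the connected double cover corresponding to the orientation cover $\widetilde M$ of $M_{m-r}$. This still has two first lines, two last lines and two lifts of the boundary bigon. It can therefore be glued in as before, with no change to the vertex links.

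The new complex is homotopy equivalent to $\Sigma$ with two slits, to which $\widetilde M$ is attached. Translation by $\beta$ extends to an orientation reversing involution of $\Sigma$ that preserves each square and exchanges the slits. On the slits it agrees with the deck transformation of $\widetilde M$, which also reverses orientation. So orientations that match along one slit match along both. The surface is orientable and its Euler characteristic is still $-e$. ∎

**Proposition 5.** *If $n\ge5$ and $\pi_1(S)$ embeds in $A(C_n)$, then (1) holds.*

*Proof.* We may assume $e\le n-2$. We must then show that $e$ is even, that $e\ge n-4$, and that $S$ is orientable if $e=n-4$.

Let $a_i$, $i\in\mathbb Z/n$, be the generators. Take tori $T_i$ with fundamental groups $\langle a_i,a_{i+1}\rangle$, and join the $a_i$-circles of $T_{i-1}$ and $T_i$ by an annulus. Call the result $Z_0$. Arcs across the annuli, joining the basepoints of the tori, form a loop $\omega$. Attaching a disc along $\omega$ gives a space $Z$ with $\pi_1(Z)=A(C_n)$.

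Represent the embedding by a map $f\colon S\to Z$ which sends $p$ disjoint discs homeomorphically onto the attached disc and sends the rest of $S$ to $Z_0$. Choose $p$ minimal. Outside the discs, make $f$ transverse to the middle circles of the annuli. Their preimage consists of closed curves and arcs. Regard the discs as vertices and the arcs as edges of a graph $\Theta\subset S$.

An edge over the $a_i$-circle has *colour* $i$. Once oriented, it has a *label* $a_i^w$, and $f_*$ is given on edge loops by multiplying labels. We call $w$ the *weight*. Every weight is nonzero. Indeed, an edge of weight zero and its two vertices have a disc neighbourhood whose boundary maps to a loop homotopic to $\omega\omega^{-1}$ in $Z_0$, and redefining $f$ there would reduce $p$.

At each vertex the colours $1,\dots,n$ occur once each, in cyclic order. The two sides of an edge of colour $i$ face $T_{i-1}$ and $T_i$. It follows that an edge loop preserves orientation exactly when its length is even. It also follows that the boundary circles of a regular neighbourhood of $\Theta$ follow the cycles with alternating colours $i,i+1$. Call such a cycle a *face of type $i$*.

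A face is a *cell* if its label is trivial and a *hole* otherwise. By injectivity, the circle of a cell bounds a disc in $S$. This disc contains no vertex, by minimality of $p$. Every cell has length at least four, since weights are nonzero.

Let $N$ be the neighbourhood of $\Theta$ together with the discs of all cells. Cut $S\setminus N$ along the essential closed curves in the preimage of the middle circles. Each piece is $\pi_1$-injective and has abelian image. Hence the components of $S\setminus N$ are annuli and Möbius bands, and $\chi(S)=\chi(N)$. Let $d_i\ge0$ be $p/4$ minus the number of cells of type $i$. Since $\Theta$ has $np/2$ edges,

$$
e=\frac{p(n-4)}4+\sum_i d_i.\tag{3}
$$

**Claim A.** *In the label $a_i^ka_{i+1}^l$ of a hole, both $k$ and $l$ are nonzero. A hole which is the only one of its type bounds a Möbius band.*

*Proof of Claim.* Suppose the label is a power of a single generator $a_j$. In the subgraph with colours $j-1,j,j+1$, take the component containing the hole, and let $q$ be its number of vertices. It has $3q/2$ edges, and it has fewer than $q/2$ cells because it contains a hole. So its neighbourhood, with these cells filled in, is a surface $W$ with $\chi(W)<0$.

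Each boundary circle of $W$ is a hole or alternates between colours $j-1$ and $j+1$. In the second case its label is again nontrivial, because $a_{j-1}$ and $a_{j+1}$ generate a free group. Thus $\pi_1(W)$ is a nonabelian free subgroup of $\pi_1(S)$. But all its labels commute with $a_j$, so the hole gives a nontrivial central element, a contradiction.

Two holes joined by an annulus have conjugate labels, up to inversion. Abelianising shows that they have the same type. This proves the second statement. ∎

**Claim B.** *The graph $\Theta$ is connected, $p\in\{2,4,8,12\}$, and $e\ge n-4$. If $e=n-4$, then $p=4$ and all $d_i$ vanish.*

*Proof of Claim.* Formula (3) applies to each component of $N$. The number $p$ is even, since the edges of one colour form a perfect matching. If $p\equiv2\pmod 4$, every $d_i$ is at least $1/2$. The right side of (3) is then at least $n-2$ for $p=2$, and at least $2n-6>n-2$ for $p\ge6$. If $4\mid p$, it is at least $n-4$, and at least $n-3$ when there is a hole. If $\Theta$ were disconnected, every component would have a hole, giving $e\ge2n-6$. The remaining statements follow from (3) and $e\le n-2$. ∎

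Let $t_i$ be the involution of the vertex set defined by the edges of colour $i$. Let $w_i(v)$ be the weight of the edge of colour $i$ leaving $v$, so that $w_i(t_iv)=-w_i(v)$. If $v$ lies on a cell of type $i$ and length four, then

$$
t_it_{i+1}v=t_{i+1}t_iv\ne v,\qquad w_i(t_{i+1}v)=w_i(v),\qquad w_{i+1}(t_iv)=w_{i+1}(v).\tag{4}
$$

When $d_i=0$, this holds at every vertex.

**Case $p=2$.** There is one hole of each type, with label $a_i^{w_i}a_{i+1}^{-w_{i+1}}$ at a fixed vertex. By Claim A it bounds a Möbius band, with core $x_i$. Abelianising shows that the $w_i$ are even. By uniqueness of roots, $x_i$ maps to $a_i^{w_i/2}a_{i+1}^{-w_{i+1}/2}$. So $x_1\cdots x_n$ maps to $1$, although it has odd intersection number with $x_1$. This case does not occur.

**Case $p=4$.** Identify the vertex set with $V=\{0,\alpha,\beta,\gamma\}$. Each $t_i$ is then translation by a nonzero element. Each $d_i$ is $0$ or $1$, and $e=n-4+s$ with $s=\sum d_i\le2$.

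Cut the cyclic sequence $(t_i)$ between $t_i$ and $t_{i+1}$ whenever $d_i=1$. Each resulting stretch alternates between two values. Indeed, consecutive terms differ by (4). If three consecutive terms were distinct, then $t_i=t_{i-1}+t_{i+1}$ would preserve $w_i$ as well as reversing its sign. We also have:

($\dagger$) *If exactly one of $d_{i-1},d_i$ is zero, then $t_{i-1}\ne t_{i+1}$.*

For otherwise $w_i$ is invariant under both $t_{i-1}$ and $t_{i+1}$. The hole of type $i-1$ or $i$ then has length four and $a_i$-exponent zero, contrary to Claim A.

If $s=0$, there are no holes and $\Theta$ is bipartite. So $S$ is orientable and $e$ is even. If $s=1$, then ($\dagger$) forces $n$ to be odd, and $e=n-3$ is even.

It remains to exclude $s=2$ with $n$ odd. One stretch then has even length, say $\alpha,\beta,\dots,\alpha,\beta$. The other begins and ends with the same element, which is $\gamma$ by ($\dagger$). If it had a second term, ($\dagger$) would prevent that term from being $\alpha$ or $\beta$. So it has length one, and we may number the colours so that $(t_0,t_1,t_2,t_3)=(\alpha,\beta,\gamma,\alpha)$ and $d_1=d_2=1$.

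There are now exactly two holes, of types $1$ and $2$. Each passes through all four vertices and bounds a Möbius band. Let $x$ and $y$ be the cores, based at the vertex $0$ so that $x^2$ and $y^2$ run round the holes. Since $w_1$ is invariant under $t_0=t_1+t_2$, the first hole has $a_1$-exponent $2w$, where $w=w_1(0)$. So $x$ maps into $a_1^w\langle a_2\rangle$.

Let $g$ be a loop which leaves $0$ by the edge of colour $1$ and returns along the second hole. Then $x^{-1}g$ maps into $\langle a_2,a_3\rangle$, so it commutes with $y^2$. The centraliser of $y^2$ in $\pi_1(S)$ is $\langle y\rangle$. However, $x^{-1}g$ has odd intersection number with the core of the first Möbius band, and powers of $y$ do not. This is a contradiction.

**Case $p=8$.** Suppose that $e$ is odd. By (3), $n=5$, and we may assume that $d_3=1$ and the other $d_i$ vanish.

By (4), the involutions $t_2$ and $t_5$ commute with $t_1$ and preserve the four-element set $\{w_1>0\}$. On that set they belong to the Klein four-group. So $t_1,t_2,t_5$ lie in a group $E\cong(\mathbb Z/2)^3$ acting simply transitively on the vertices.

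The four-element set $\{w_2>0\}$ is $t_1$-invariant, so it is an orbit of an index two subgroup of $E$. The involution $t_3$ preserves this set and therefore acts on it as an element of that subgroup. Since $t_3$ commutes with $t_2$, which exchanges the set with its complement, we get $t_3\in E$. Symmetrically, $t_4\in E$.

There is exactly one cell of type $3$. So $t_3\neq t_4$, and the faces of type $3$ are one cell and one hole, each of length four. The function $w_3$ is $t_2$-invariant everywhere and $t_4$-invariant on the cell. Hence $t_2\ne t_3$ and $t_2\ne t_3t_4$. Thus either $t_2=t_4$, or $t_2$ carries the cell to the hole. In both cases $w_3$ is $t_4$-invariant on the hole, whose $a_3$-exponent is then zero. This contradicts Claim A.

**Case $p=12$.** By (3), $n=5$, $e=3$ and all $d_i$ vanish. By (4), the signs of the weights form an integral $1$-cocycle on $S$. Its reduction modulo $2$ counts edges, so it is the orientation character. A class that lifts to $\mathbb Z$ has cup square zero modulo $2$, whereas the square of the orientation character is $\chi(S)$ modulo $2$. This case does not occur. ∎

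## 4 The smallest number of generators

Let $P$ be the triangular prism graph. It consists of triangles $a_1a_2a_3$ and $b_1b_2b_3$ and the three edges $a_ib_i$, with indices taken modulo $3$.

**Theorem 6.** *Let $S$ be a closed surface with $\chi(S)\le-2$.*

*(i) The group $\pi_1(S)$ embeds in $A(P)$.*

*(ii) The least number of vertices of a graph $\Delta$ such that $\pi_1(S)$ embeds in $A(\Delta)$ is six if $\chi(S)=-3$, and five otherwise.*

*Proof.* By Theorem 3, $\pi_1(S)$ embeds in $A(C_5)$ exactly when $\chi(S)\ne-3$. Among graphs with at most five vertices, only $C_5$ admits a closed hyperbolic surface subgroup [3]. Moreover $A(C_5)$ embeds in $A(P)$, since $P$ is the complement of the hexagon [11]. So it remains to embed the group with $\chi=-3$ in $A(P)$.

Let $B=\mathbb R^3/\langle(2,2,2)\rangle$, tiled by unit cubes with coordinate directions labelled $b_1,b_2,b_3$. The word $b_1^2b_2^2b_3^2$, read from the origin, gives a circle $\sigma$ whose inclusion in $B$ is a homotopy equivalence. Extend its three sides to lines $L_1,L_2,L_3$. These are embedded, and $L_i$ meets $L_{i+1}$ only at a corner $p_i$ of $\sigma$.

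Take a copy $B^h$ of $B$ for each $h\in\mathbb Z$. Attach three planes $L_i\times\mathbb R$, with the second direction labelled $a_i$, by identifying $L_i\times\{h\}$ with the line $L_i$ of $B^h$. Then attach a cylinder $Y(a_i,a_{i+1})$ along the $a_i$-line and the $a_{i+1}$-line through the copies of $p_i$. Call the result $X_0$. It satisfies the hypothesis of Lemma 1, where $U$ is spanned by $b_1,b_2,b_3$ and those $a_i$ for which the vertex lies on a copy of $L_i$.

Form $X$ by identifying $B^0$ with $B^2$ through translation by $(1,1,1)$. A vertex of $\bigcup L_i$ has at least two even coordinates, so its translate is not in $\bigcup L_i$. Thus no two vertices carrying $a$-edges are identified, and Lemma 1 applies to $X$ as well.

Each $B^h$ deformation retracts to its three lines. After this, each plane retracts to the strip over a side of $\sigma$. So $X_0$ deformation retracts to a ring of three cylinders and three strips. By Lemma 2, it is homotopy equivalent to a ring of three copies of $M_1$ and three rectangles. This is an annulus with three crosscaps, whose boundary circles map to $\sigma\subset B^0$ and $\sigma\subset B^2$. Up to homotopy, identifying $B^0$ with $B^2$ glues these circles together. Hence $X$ is homotopy equivalent to the closed surface with $\chi=-3$. ∎

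## 5 Embeddings in the four-strand braid group

**Theorem 7.** *Let $S$ be a closed surface with $\chi(S)<0$. Then $\pi_1(S)$ embeds in $B_l$ if and only if $l\ge4$. If $\chi(S)\le-2$, it embeds in $PB_4$.*

We cut $S$ into pieces of Euler characteristic $-1$, send every piece to the same free group, and twist along the cuts. The use of large twists goes back to Baumslag [1]. We check injectivity with Stallings' core graphs [14].

Put $\delta=\sigma_1\sigma_2\sigma_3$, $u=\sigma_1\sigma_3^{-1}$ and $v=\delta u\delta^{-1}$. Let $K$ be the kernel of the map $B_4\to B_3$ which identifies $\sigma_3$ with $\sigma_1$. It is free on $u$ and $\sigma_2u\sigma_2^{-1}=vu$ (see [9, 10]), hence on $u$ and $v$. The braid relations give the conjugation actions

$$
\sigma_1\colon(u,v)\mapsto(u,vu^{-1}),\qquad \sigma_2\colon(u,v)\mapsto(vu,v),\qquad \delta\colon(u,v)\mapsto(v,u^{-1}).
$$

Let $F=\langle u^2,v^2\rangle\le PB_4$, and define the following elements.

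| $i$ | $\gamma_i\in K$ | $g_i\in F$ | $\tau_i\in PB_4$ |
|---|---|---|---|
| 1 | $u$ | $u^2$ | $\sigma_1^{-12}$ |
| 2 | $v$ | $v^2$ | $\delta\tau_1\delta^{-1}$ |
| 3 | $vu$ | $v^2u^2$ | $\sigma_1^{-1}\sigma_2^{-12}\sigma_1$ |
| 4 | $u^{-1}v$ | $u^{-2}v^2$ | $\delta\tau_3\delta^{-1}$ |

The braid $\tau_1$ acts by $(u,v)\mapsto(u,v\gamma_1^{12})$, and $\tau_3$ acts by $(u,v)\mapsto(\gamma_3^{-12}u,\,v\gamma_3^{12})$. The braid $\delta$ normalises $F$ and conjugates rows 1 and 3 to rows 2 and 4. It follows that $\tau_i$ commutes with $g_i$.

A *block of colour $i$* is a four-letter subword of a positive or negative power of $\gamma_i$. No word is a block of two colours. Let $T$ be the minimal $F$-invariant subtree of the Cayley tree of $K$, and let $J\subset\{1,2,3,4\}$. A finitely generated group $H$ with $F\le H\le K$ has *type $J$* if, for every $h\in H\setminus F$:

- the trees $T$ and $hT$ are disjoint;
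- the label of the *bridge* (the shortest path) from $T$ to $hT$ contains two disjoint blocks, and its first block has its colour in $J$.

Equivalently, the core graph $\Gamma_F=T/F$ embeds in the core graph of $H$, and every *excursion* has such a label. Here an excursion is a reduced path with both ends in $\Gamma_F$ and first edge outside $\Gamma_F$. The group $F$ has type $\emptyset$. Conjugation by $\delta$ exchanges the colours $1\leftrightarrow2$ and $3\leftrightarrow4$.

**Lemma 8.** *If $H$ and $H'$ have disjoint types $J$ and $J'$, then $\langle H,H'\rangle=H*_FH'$, and this group has type $J\cup J'$.*

*Proof.* Let $h=h_1\cdots h_k$, with factors alternately in $H\setminus F$ and $H'\setminus F$. Put $T_j=h_1\cdots h_jT$, and let $\beta_j$ be the bridge from $T_{j-1}$ to $T_j$. Join consecutive bridges by geodesics in the trees $T_j$.

Backtracking can occur only where such a geodesic is trivial. The cancelled segment then contains no block, because $\beta_j^{-1}$ and $\beta_{j+1}$ have first blocks of different colours. The first and last blocks of a bridge are disjoint, so no bridge is cancelled entirely. The reduced path retains $\beta_1$ up to the end of its first block, and $\beta_k$ from the start of its last block. It is therefore a bridge from $T$ to $hT$ of the required kind. In particular $h\notin F$. ∎

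**Lemma 9.** *Let $H$ have type $J$, let $i\notin J$, and let $\tau=\tau_i^{\pm1}$. Then $\langle F,\tau H\tau^{-1}\rangle=F*_{\langle g_i\rangle}\tau H\tau^{-1}$, and this group has type $\{i\}$.*

*Proof.* Conjugating by $\delta^{-1}$ if necessary, assume $i\in\{1,3\}$. We represent $K$ by a graph $R$ consisting of a circle $\gamma$ and one further edge $z$.

- For $i=1$, $R$ is the rose, with $\gamma=u$ and $z=v$.
- For $i=3$, the circle reads $vu$ from the basepoint, and $z$ runs from its other vertex to the basepoint. Collapsing $z$ gives the rose.

In both cases $\tau$ acts by $z\mapsto z\gamma^{\pm12}$.

A reduced path in $R$ consists of edges $z^{\pm1}$ and possibly trivial *runs* along $\gamma$. Call a run *crossing* if it lies between two $z$-edges traversed with the same sign. Inspection of the four words $\gamma_j$ shows that every block of colour other than $i$ contains a crossing run together with its two $z$-edges.

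Over $R$, the graph $\Gamma_F$ consists of two pieces $\Lambda_1,\Lambda_2$ lying over $\gamma$, joined by $z$-edges. The basepoint is in $\Lambda_1$.

- For $i=1$, $\Lambda_1$ is the circle $g_1$ and $\Lambda_2$ is a vertex. There is one $z$-edge in each direction.
- For $i=3$, both pieces are arcs of length two. Two $z$-edges run from the ends of $\Lambda_1$ to the ends of $\Lambda_2$, completing the circle $g_3$. A third runs from the midpoint of $\Lambda_2$ to that of $\Lambda_1$.

Let $\Gamma$ be the core graph of $H$ over $R$, with each component of the preimage of $\gamma$ that is not a circle extended to a line. Call these circles and lines *tracks*.

Since $i\notin J$, every excursion has a crossing run, and all its runs up to and including the first crossing one have length at most three. A reduced path which starts by leaving $\Gamma_F$ and ends with a $z$-edge can be prolonged to an excursion, so it obeys the same bound. Consequently the tracks $L_1\supset\Lambda_1$ and $L_2\supset\Lambda_2$ are distinct. They are lines, except that $L_1=\Lambda_1$ when $i=1$. All $z$-edges on $L_k$ are attached within distance three of $\Lambda_k$.

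Slide the terminal point of every $z$-edge along its track by $\gamma^{\mp12}$. This gives a graph immersed in $R$ which represents $\tau H\tau^{-1}$ and still contains a circle $g_i$. Complete that circle to a copy of $\Gamma_F$. For $i=3$, do this by adding one $z$-edge. For $i=1$, do it by wrapping $L_2$ into a circle of length $12$.

By the distance bound, no two $z$-edges acquire a common initial point or a common terminal point. So the resulting graph $\Gamma'$ is immersed in $R$. Up to homotopy we have added one edge, corresponding to an element that completes $g_i$ to a basis of $F$. This proves that the subgroup is the stated amalgam.

Now let $\eta$ be an excursion in $\Gamma'$. If its initial run has length at least eight, it has the required label. Otherwise, by the distance bound, this run and the next $z$-edge also form a path leaving $\Gamma_F$ in $\Gamma$. Continue this path in $\Gamma$ in step with $\eta$. On tracks other than $L_1$ and $L_2$, the slide leaves noncrossing runs unchanged and alters crossing runs by $\gamma^{\pm12}$.

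Before its first crossing run, the path in $\Gamma$ cannot come back to $L_1\cup L_2$, since it could then be completed to an excursion with no crossing run. So $\eta$ has a crossing run, and the first one lies on another track. That run has length at most three in $\Gamma$, hence at least nine in $\Gamma'$. It contains two disjoint blocks of colour $i$, and no block of another colour precedes them. ∎

*Proof of Theorem 7.* The quotient of $B_3$ by its centre is virtually free. The group $\pi_1(S)$ has trivial centre and is not virtually free, so $l\ge4$ is necessary.

For the converse, note the relations

$$g_2g_1=g_3,\qquad g_1g_4=g_2,\qquad g_3g_4=g_2^2.$$

They identify $F$ with the fundamental group of each of three surfaces:

- a pair of pants $W$, with boundary $g_1,g_2,g_3$;
- a pair of pants $W'$, with boundary $g_1,g_2,g_4$;
- a twice-holed projective plane $W''$, with boundary $g_3,g_4$.

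Give the boundary circle $g_i$ the colour $i$.

**Case $\chi(S)\le-2$.** We assemble $S$ from these pieces, always gluing $g_i$ on one piece to $g_i$ on another.

- If $S$ is orientable with $\chi=-2k$, take a ring of $2k$ copies of $W$, joined alternately along the colours $\{1,2\}$ and $\{3\}$. Orienting the copies alternately orients the ring.
- If $S$ is nonorientable with $\chi=-2k$, take a ring of $2k$ copies of $W''$, joined alternately along the colours $3$ and $4$.
- If $\chi=-2k-1$, replace one copy of $W''$ in that ring by $W\cup W'$, glued along the colours $1$ and $2$.

This makes $\pi_1(S)$ the fundamental group of a graph of groups, with all vertex groups $F$ and with distinct colours on the edges at each vertex. Orient the edges. Sending each vertex group identically to $F$, and each edge of colour $i$ to $\tau_i$, defines a homomorphism $\rho\colon\pi_1(S)\to PB_4$.

On $H_1(K)=\mathbb Z^2$ the group $F$ acts trivially. The $\tau_i$ act as twelfth powers of transvections whose fixed points on the projective line are $\infty,0,1,-1$, and by ping-pong they generate a free group of rank four. A nontrivial reduced loop in the underlying graph gives a reduced word in the $\tau_i$. So $\ker\rho$ lies in the fundamental group of the tree of groups over the universal cover of that graph.

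It suffices to treat a finite rooted subtree. We claim that its group embeds in $K$, with type equal to the set of colours at the root. This is clear for a single vertex. By induction, the branch beyond a root edge of colour $i$ gives a subgroup whose type omits $i$. Lemma 9 attaches this branch to the root group $F$ and yields a subgroup of type $\{i\}$. Lemma 8 then combines the different branches. Hence $\rho$ is injective.

**Case $\chi(S)=-1$.** Gluing the two boundary circles of $W''$ to each other gives

$$\pi_1(S)=\langle F,s\mid sg_3s^{-1}=g_4\rangle.$$

Send $F$ identically to itself and $s$ to $\delta\tau_3\in B_4$. This braid has exponent sum $-9$, while elements of $F$ have exponent sum zero. So any element of the kernel is conjugate into one of the iterated amalgams $H_k=\langle F,sFs^{-1},\dots,s^kFs^{-k}\rangle$.

The group $H_0=F$ embeds with type $\emptyset$. Suppose that $H_k$ embeds with type contained in $\{4\}$. By Lemma 9,

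$$H_{k+1}=F*_{\langle g_4\rangle}sH_ks^{-1}\quad\text{embeds as}\quad \delta\bigl(F*_{\langle g_3\rangle}\tau_3H_k\tau_3^{-1}\bigr)\delta^{-1},$$

which has type $\{4\}$. So every $H_k$ embeds, and the kernel is trivial. ∎

**Remark.** The remaining closed surfaces are elementary. The group $PB_3$ contains $\mathbb Z^2$. In $B_3$, the braid $\sigma_1\sigma_2\sigma_1$ conjugates $\sigma_1\sigma_2^{-1}$ to its inverse, and exponent sums show that these two braids generate a Klein bottle group. This case was also left open in [4]. Since braid groups are torsion free, a closed surface group embeds in $B_4$ exactly when the surface is not the projective plane.
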